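\documentclass{article}\textheight9in\textwidth6.5in
\usepackage{amsmath,amssymb}
\newcommand\N{\mathbb N}\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}\newcommand\E{\mathcal E}\newcommand\J{\mathcal J}
\newcommand\M{\mathbf M}\newcommand\D{\mathbf D}\newcommand\I{\mathbf I}
\newcommand\K{\mathbf K}\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill\rule{1ex}{1.5ex}}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{nt}{Note}
\newtheorem{prp}{Proposition}\newtheorem{dfn}{Definition}
\begin{document}

\title{Randomness Conservation from Compactness;\\
An Elementary Proof of Levin's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin's Deficiency of Randomness, defined for arbitrary semimeasures, grows by
at most a constant under a recursively enumerable transformation. We give a
complete proof whose only analytic tool is one short compactness lemma. It needs
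no Hahn--Banach Theorem and no change of variables in a nonlinear integral. The
distributions and the transformation need not even be concave. We also simplify
the proof of Levin's theorem that all probabilistic laws follow from those of
Randomness and Independence.
\end{abstract}

\vspace{1pc}\centerline{\bf\large I. CONSERVATION OF RANDOMNESS}

\addtocounter{section}{-1}\section{Initial Remarks}
\subsection{Introduction}

For integers it is easy to see why computation conserves randomness. Let a
recursive map $A$ be applied to $x$, drawn with distribution $\mu$. If a test $t$
has mean at most $1$ under the image of $\mu$, then $t\circ A$ has mean at most
$1$ under $\mu$. So evidence against $A(x)$ is also evidence against $x$.

The central theorem of [Levin 84], its Theorem~1, carries this much further. The
outcome $\varphi$ and the hypothesis $\mu$ are arbitrary semimeasures on infinite
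sequences, with no computability assumed. The transformation $A$ is recursively
enumerable (r.e.), and may be random and partial. The test is itself drawn at
random, its code $\rho$ having the universal distribution $\M$. If
$G^\varphi_\mu(\rho)$ is the score of $\varphi$ in this test, the Deficiency of
Randomness is $\D(\varphi/\mu)=\lfloor\ln\M(G^\varphi_\mu)\rfloor$. The theorem
says that
$$\D(A\varphi/A\mu)\le\D(\varphi/\mu)+O(1).$$

Levin takes a map $T$ that turns a code of $t$ into a code of $A(t)$, and writes,
in our notation,
$$\M(G^{A\varphi}_{A\mu})=\M(G^\varphi_\mu\circ T)=(T\M)(G^\varphi_\mu)
=O(\M(G^\varphi_\mu)).$$
This line rests on a calculus of semimeasures which he states without proof,
referring to the Hahn--Banach Theorem and related functional analysis. The first
equality needs $A$ to be extended to discontinuous tests, compatibly with its
action on semimeasures. The second is a change of variables in a nonlinear inner
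integral, at a function that is in general neither upper nor lower
semicontinuous.

We show that this calculus can be dispensed with. Reading more and more of the
code makes $G^\varphi_\mu$ an increasing limit of upper semicontinuous functions
$g$. For these, the bound $\M(g\circ T)=O(\M(g))$ is immediate from the
definitions, so no change of variables is needed. One compactness lemma passes to
the limit. The same lemma lets us apply $A$ to step functions only, so $A$ is
never extended.

The idea of pulling tests back is Levin's, and we do not shorten his displayed
line. What becomes simpler is the whole argument, with its supporting facts
proved. It consists of Section~\ref{limits} and the proof of Theorem~\ref{t1}.
Section~\ref{univ} adds a direct construction of $\M$, so that no result of
[Levin 84] is assumed. Part~II treats Theorem~2 of that paper and is not used in
Part~I.

\subsection{Brief References}

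Conservation inequalities go back to [Levin 74] for Information and to [Levin 76]
for tests. For the deficiency of [Levin 84] we know of no proof besides the
original one. Later proofs concern other quantities. [Gacs 05] treats a uniform
test for measures and computable random transitions. [Vereshchagin 19] treats the
Information of 1974. [Levin 12] introduces a different deficiency, for r.e.\
$\mu$ only. It decomposes $A$ by the Hahn--Banach Theorem and handles the random
and deterministic factors separately.

Our tools are old. Lemma~\ref{l1} is proved by the argument of Dini's theorem.
Proposition~\ref{p1} is Proposition~3 of [Levin 84], obtained there from a general
statement on numbered convex bodies. We combine the trimming of enumerations from
[Zvonkin, Levin 70] with the natural extension of [Walley 91]. The sources of
Part~II are given there.

\subsection{Conventions}

The setting is that of [Levin 84]. The space $\Omega=(\N\cup\{\infty\})^\N$ is
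compact. The {\em segment} $\alpha_n$ consists of the first $n$ terms of
$\alpha\in\Omega$, with those above $n$ changed to $\infty$. We identify a segment
with the clopen set of sequences having it, and a set with its indicator
function. We put $0\cdot\infty=0$. The signs $\prec$ and $\preceq$ mean $\le$ up to
an additive and a multiplicative constant, respectively.

$\F$ is the space of continuous real functions on $\Omega$. Its dense subset $\E$
consists of the {\em elementary} functions, which are rational and depend only on
$\alpha_n$ for some $n$. $\J$ is the set of lower semicontinuous functions with
values in $\R\cup\{\infty\}$. The superscript $+$ selects the non-negative
functions. By {\em u.s.c.}\ we mean upper semicontinuous, finite and non-negative.

A {\em semimeasure} is a functional $\nu:\F\to\R$ that is positive ($\nu(f)\ge0$
for $f\ge0$), homogeneous ($\nu(af)=a\nu(f)$ for $a\ge0$) and superadditive
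($\nu(f+f')\ge\nu(f)+\nu(f')$). A point $\alpha$ is the semimeasure
$f\mapsto f(\alpha)$. A {\em transformation} is an operator $A:\F\to\J$ with the
same three properties. A functional is extended first to u.s.c.\ functions $g$,
and then to all $G:\Omega\to[0,\infty]$, by
\begin{equation}\label{ext}
\nu(g)=\inf\{\nu(f):\ g\le f\in\F\},\qquad
\nu(G)=\sup\{\nu(g):\ g\le G,\ g\mbox{ u.s.c.}\}.
\end{equation}
(Levin also admits $g$ with negative values. Passing to $\max(g,0)$ shows that
this changes nothing.) The image $A\nu$ is $f\mapsto\nu(Af)$; only its values on
$\F^+$ will matter.

A {\em box} is a pair $(x,r)$ of a segment and a positive rational. A list of
boxes {\em describes} the function $\sup r\cdot x\in\J^+$; the empty list
describes $0$. A semimeasure is {\em r.e.}\ if the relation $r<\nu(f)$ is r.e.\
for $r\in\Q$, $f\in\E$. All we require of an {\em r.e.}\ operator $A$ is that,
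given $f\in\E^+$, one can enumerate a list describing $Af$.

\section{Semimeasures}
\subsection{Monotone Limits}\label{limits}

Call a functional $\nu:\F^+\to\R^+$ {\em tame} if $\nu(0)=0$ and, for some $b$ and
all $\eps\ge0$,
\begin{equation}\label{tame}
f\le f'+\eps\ \Longrightarrow\ \nu(f)\le\nu(f')+b\eps.
\end{equation}
The same condition defines tame operators $\F^+\to\J^+$. The case $\eps=0$ is
monotonicity, which makes the two steps of (\ref{ext}) true extensions.

\begin{nt}\label{n1} Semimeasures and transformations are tame. For a tame $\nu$,
(\ref{tame}) holds for all non-negative functions. If $A$ and $\nu$ are tame, so
is $A\nu$.\end{nt}

Indeed, $f'=f+(f'+\eps-f)+\eps\cdot(-1)$ gives $\nu(f')\ge\nu(f)+\eps\nu(-1)$. The
same holds for $A$, and $A(-1)\in\J$ is bounded below by compactness. Next,
(\ref{tame}) passes to u.s.c.\ $g\le g'+\eps$, because $f\ge g'$ implies
$f+\eps\ge g$. It passes to arbitrary $G\le G'+\eps$, because $g\le G$ implies
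$\max(g-\eps,0)\le G'$. The last claim follows by using (\ref{tame}) for $A$ and
then for $\nu$.

\begin{lem}\label{l1} Let $\nu$ be tame, $C\subset\Omega$, and
$u_0\le u_1\le\dots$ belong to $\J^+$. Then
$\nu(C\cdot\sup u_n)=\sup\nu(C\cdot u_n)$.\end{lem}

\paragraph{Proof:} Monotonicity gives ``$\ge$''. Take a u.s.c.\
$g\le C\cdot\sup u_n$ and $\eps>0$. The open sets $\{g<u_n+\eps\}$ increase and
cover $\Omega$, so one of them is $\Omega$. Since $g$ vanishes outside $C$, for
that $n$ we have $g\le C\cdot u_n+\eps$. Hence
$\nu(g)\le\nu(C\cdot u_n)+b\eps$. \qed

\subsection{Universal Semimeasure}\label{univ}

The definition of $\D$ presupposes the following fact. We prove it for
completeness.

\begin{prp}\label{p1} Some r.e.\ semimeasure $\M$ is {\em universal}: every r.e.\
semimeasure $\nu$ has a constant $c$ with $\nu\le c\M$ on $\F^+$.\end{prp}

\paragraph{Proof:} For $e\ge1$, enumerate the $e$-th r.e.\ subset of $\E$. Stop
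before accepting a function that would make some non-negative combination of the
accepted ones negative everywhere. This is decidable, being a finite system of
rational linear inequalities. Let $V_e$ be the cone of non-negative combinations
of accepted functions, including $0$. Put
$$\nu_e(f)=\sup_{h\in V_e}\min(f-h),\qquad \M=\sum_e2^{-e}\nu_e.$$
Since $\max h\ge0$ on $V_e$, we have $\min f\le\nu_e(f)\le\max f$. As $V_e$ is a
convex cone, $\nu_e$ is a semimeasure. Rational combinations suffice in the
supremum, so the $\nu_e$ are uniformly r.e., and $\M$ is an r.e.\ semimeasure.

Given an r.e.\ $\nu$, scale it so that $\nu(1)\le1$. Let $e$ be an index of the
set $\{f-r:\ f\in\E^+,\ r\in\Q,\ r<\nu(f)\}$. Its enumeration is never stopped,
since $\sum a_ir_i\le\nu(\sum a_if_i)\le\max\sum a_if_i$ for its members $f_i-r_i$
and $a_i\ge0$. Taking $h=f-r$ gives $\nu\le\nu_e\le2^e\M$ on $\E^+$, and by
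(\ref{tame}) on $\F^+$. \qed

\medskip From now on $\M$ is any universal r.e.\ semimeasure.

\section{Randomness; the Conservation Law}

Read $\rho\in\Omega$ as a list: a finite term is the number of a box, and $\infty$
is a blank. Let $t^\rho$ be the function it describes, and $t^\rho_n\in\E^+$ the
function described by the segment $\rho_n$. Then $t^\rho_n$ increases to $t^\rho$.

\begin{dfn}[Levin] Let $G^\varphi_\mu(\rho)=\varphi(t^\rho)$ if
$\mu(t^\rho)\le1$, and $G^\varphi_\mu(\rho)=0$ otherwise. The {\em Deficiency of
Randomness} is $\D(\varphi/\mu)=\lfloor\ln\M(G^\varphi_\mu)\rfloor$.\end{dfn}

\begin{thr}[Randomness conservation]\label{t1} Let $A$ be an r.e.\ transformation.
Then $\D(A\varphi/A\mu)\prec\D(\varphi/\mu)$ for all semimeasures $\varphi,\mu$,
with a constant depending only on $A$. This remains true if $\varphi$, $\mu$ and
the r.e.\ operator $A$ are merely tame.\end{thr}

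\paragraph{Proof:} From $\rho_n$ compute $t^\rho_n$ and enumerate a list
describing $At^\rho_n$. Let the term of $T\rho$ numbered by the pair $(n,s)$ be the
box listed at step $s$, or a blank if there is none. Then $T:\Omega\to\Omega$ is
total and recursive, and $t^{T\rho}=\sup_nAt^\rho_n$. For any tame $\nu$,
Lemma~\ref{l1} with $C=\Omega$, applied to $A\nu$ and then to $\nu$, gives
$$(A\nu)(t^\rho)=\sup_n\nu(At^\rho_n)=\nu(t^{T\rho}).$$
Taking $\nu=\varphi$ and $\nu=\mu$, we get
$G^{A\varphi}_{A\mu}=G^\varphi_\mu\circ T$.

The functional $f\mapsto\M(f\circ T)$ on $\F$ is an r.e.\ semimeasure, so it is at
most $c\M$ on $\F^+$ for some $c$. If $g$ is u.s.c., then
$\M(g\circ T)\le\M(f\circ T)\le c\M(f)$ for every continuous $f\ge g$. Thus, by
(\ref{ext}),
\begin{equation}\label{usc}\M(g\circ T)\le c\,\M(g).\end{equation}

Put $u_n(\rho)=\varphi(t^\rho_n)$ and
$C=\{\rho:\ \mu(t^\rho_n)\le1\mbox{ for all }n\}$. By Lemma~\ref{l1},
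$G^\varphi_\mu=C\cdot\sup u_n$. Since $t^\rho_n$ depends only on $\rho_n$, each
$u_n$ is continuous and $C$ is closed. So $C\cdot u_n$ is u.s.c. Apply
Lemma~\ref{l1} to $\M$, the set $T^{-1}C$ and the functions $u_n\circ T$, and then
use (\ref{usc}):
$$\M(G^{A\varphi}_{A\mu})=\sup_n\M((C\cdot u_n)\circ T)
\le c\,\sup_n\M(C\cdot u_n)\le c\,\M(G^\varphi_\mu).$$
It remains to take logarithms. \qed

\begin{nt} The upper envelope $\mu(f)=\sup_{\nu\in P}\nu(f)$ of any non-empty
class $P$ of probability measures is tame, though usually not concave. By
Lemma~\ref{l1}, $\mu(t^\rho)\le1$ says that $t^\rho$ is a test for every member of
$P$. So Theorem~\ref{t1} also covers randomness with respect to a class of
measures.\end{nt}

\vspace{1pc}\centerline{\bf\large II. APPLICATIONS}

\section{Probability Theory}
\subsection{A Lower Bound for Information}

Identify $\Omega^2$ with $\Omega$ by a recursive homeomorphism. (The termwise
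pairing of [Levin 84] is not one-to-one when infinite terms occur.) Levin's
Mutual Information is $\I(\alpha:\beta)=\D((\alpha,\beta)/\M\otimes\M)$. We use
only one property of the product: its value at $f(\alpha)w(\beta)$ is at most
$\M(f)\M(w)$ for $f,w\in\F^+$. Equality holds for the product as defined in
[Levin 12], and also if $\M$ is applied to the two variables in turn.

The next bound occurs inside Lemma~3 of [Levin 84]. It is proved there with an
auxiliary random real, decoded by means of $\beta$, and with complexity
conditional on that real. We need neither, because we use the weights listed in
$\beta$ directly as factors of the tests. Related lower bounds through
$\beta$-dependent weights appear in [Levin 12]. The numbers $p_{ik}$ below are a
form of G\'acs's lemma $\K(x,\K(x))=\K(x)+O(1)$ [Gacs 74], which Levin also uses.

\begin{prp}\label{p2} Let $q:\E^+\to\R^+$ have a finite sum. Then some
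$\beta\in\Omega$ satisfies, for all $\alpha$,
$$\sum_{f:\ \M(f)\le1}q(f)f(\alpha)\ \preceq\ \exp\I(\alpha:\beta).$$\end{prp}

\paragraph{Proof:} List $\E^+$ effectively and without repetitions as
$f_0,f_1,\dots$. Put
$$s_i(\beta)=\min\Big(1,\sum_{j<i}2^{-\beta(j)}\Big),\qquad w_i=s_{i+1}-s_i,
\qquad a_i=\M(w_i).$$
The $w_i\in\F^+$ are uniformly recursive and $\sum w_i\le1$. So the $a_i$ are
uniformly r.e., and $\sum a_i\le\M(1)$ by superadditivity. Also $a_i>0$, since
$w_i=1$ at a recursive point.

For an integer $k$, let $\rho_{ik}$ be a code of the function
$2^kf_i(\alpha)w_i(\beta)$, recursive uniformly in $i,k$. Let $p_{ik}=2^{-k}$ if
$2^{-k}<2a_i$, and $p_{ik}=0$ otherwise. These numbers are uniformly r.e., and
$\sum_kp_{ik}\le4a_i$. For an integer $B\ge4\M(1)$, the functional
$$h\ \mapsto\ B\min h+\sum p_{ik}\,(h(\rho_{ik})-\min h)
\ =\ \sum p_{ik}h(\rho_{ik})+\Big(B-\sum p_{ik}\Big)\min h$$
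is r.e.\ by its first form and is a semimeasure by its second. Hence
$\sum p_{ik}h(\rho_{ik})\le c\M(h)$ for $h\in\F^+$. By (\ref{ext}) this extends to
u.s.c.\ functions. It then extends to $G=G^{(\alpha,\beta)}_{\M\otimes\M}$, since
$G$ times the indicator of finitely many $\rho_{ik}$ is u.s.c.

If $\M(f_i)\le1$, take the $k$ with $a_i\le2^{-k}<2a_i$. The test coded by
$\rho_{ik}$ has $(\M\otimes\M)$-value at most $2^k\M(f_i)a_i\le1$. So
$p_{ik}G(\rho_{ik})=f_i(\alpha)w_i(\beta)$, and for all $\alpha,\beta$
$$\sum_{i:\ \M(f_i)\le1}f_i(\alpha)w_i(\beta)\ \le\ c\,\M(G)\ \preceq\
\exp\I(\alpha:\beta).$$
Finally, scale $q$ to have sum at most $1$, and choose $\beta$ with
$q(f_i)/2\le2^{-\beta(i)}\le q(f_i)$. Then
$w_i(\beta)=2^{-\beta(i)}\ge q(f_i)/2$. \qed

\subsection{Covering the Null Sets}

Levin reaches his Theorem~2 through the largest measure lying below $\M$. With
Proposition~\ref{p2} this measure is not needed.

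\begin{thr}\label{t2} Let $\mu$ be any measure and $\mu(X)=0$. There is a $\beta$
such that each $\alpha\in X$ has $\sup_n\M(\alpha_n)/\mu(\alpha_n)=\infty$ or
$\I(\alpha:\beta)=\infty$.\end{thr}

\paragraph{Proof:} Take segments $x_j$ with $\sum\mu(x_j)<\infty$ such that each
point of $X$ lies in $x_j$ for infinitely many $j$. Every segment contains a
recursive point, so $\M(x_j)>0$. Choose rationals $r_j$ with
$1/2\le r_j\M(x_j)\le1$. Let $q(f)$ be the sum of $\mu(x_j)$ over those $j$ for
which $f=r_j\cdot x_j$. Proposition~\ref{p2} gives a $\beta$ with
$$\sum_{j:\ \alpha\in x_j}\frac{\mu(x_j)}{\M(x_j)}\ \preceq\
\exp\I(\alpha:\beta).$$
Let $\alpha\in X$ and let $\M(\alpha_n)/\mu(\alpha_n)$ be bounded. Then the sum
has infinitely many terms, all above one positive constant, so
$\I(\alpha:\beta)=\infty$. \qed

\end{document}
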